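\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations}{Notations}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{{\mathbf 1}}

\title{On Periods and Volumes of Line Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The volume of a line bundle can be irrational, and it has been an
  open question which algebraic numbers occur as volumes. We show that
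  all non-negative real algebraic numbers do. More generally, every
  non-negative real period in the sense of Kontsevich and Zagier is
  the volume of a line bundle on a smooth complex projective variety.
\end{abstract}

\maketitle

\section*{Introduction}

The volume of a line bundle $L$ measures the growth of $h^0(L^m)$. On
curves and surfaces it is a rational number, but a construction of
Cutkosky \cite{Cutkosky} gives irrational volumes in dimension three,
see \cite[2.3.B]{Lazarsfeld}. K\"uronya, Lozovanu and Maclean
\cite{KLM} showed that volumes form a countable multiplicative
semigroup, found a transcendental volume, and drew attention to the
relation between volumes and the periods of Kontsevich and Zagier
\cite{KZ}. Borntr\"ager and Nickel \cite{BN} proved that $\pi$ is a
volume, and that every totally real Galois number field is generated
by a volume. They left open the question which algebraic numbers are
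volumes (\ref{q:main} below).

These examples rest on three facts:
\begin{enumerate}
\item the volume of a line bundle on a split projective bundle over
  $Y$ is the integral, over a polytope, of the volume function of $Y$;
\item on an abelian variety the volume function is a polynomial on the
  ample cone and vanishes outside of it; and
\item this cone usually has a curved boundary.
\end{enumerate}
The volumes obtained in this way are integrals of special positive
polynomials over special convex sets. A general period is an integral
of a function of arbitrary sign over an arbitrary semialgebraic set,
and so appears to be out of reach of the method.

We show that this is not so. Our main result, Theorem~\ref{thm:main},
says that \emph{every non-negative real period is the volume of a line
bundle on a smooth projective variety.} Thus $\sqrt[3]2$, $\log 2$ and
$\zeta(3)$ are volumes, and so is every non-negative real algebraic
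number. For algebraic numbers the dimension of the variety can be
bounded in terms of the degree alone (Theorem~\ref{thm:algebraic}).

The proof has an analytic and a geometric half. By repeated
integration by parts we replace an arbitrary semialgebraic domain by a
convex one, cut out by parabolas and by one hyperplane. The parabolas
come from the ample cone of the square of an elliptic curve. The
hyperplane comes from an exceptional curve on a blown-up plane, and by
using several such curves we can form linear combinations with
coefficients of either sign. This produces the given period plus a
rational number, which is then removed by blowing up points.

In Section 1 we collect the known results that we use. Section 2
brings every period to a normal form. In Section 3 we realize this
normal form by a line bundle. Section 4 treats algebraic numbers and
works out the case of $\sqrt[3]2$.

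\begin{notations}
  Varieties are irreducible and defined over $\bC$. We do not
  distinguish between divisors and line bundles. For $t\in\bR$ we put
  $t_+=\max(t,0)$, and $t_+^K$ means $(t_+)^K$. A \emph{box} is a
  product of intervals $[a_i,b_i]$ with rational $a_i<b_i$. Unless
  stated otherwise, polynomials and affine functions have rational
  coefficients.
\end{notations}

\section{Basic definitions and results on volumes and periods}

The \emph{volume} of a divisor $D$ on a smooth projective variety $X$
of dimension $n\ge1$ is
$$
\vol(D)=\limsup_{m\to\infty}\frac{h^0(X,mD)}{m^n/n!}.
$$
We call a real number \emph{a volume} if it equals $\vol(D)$ for some
such $X$ and some integral divisor $D$.

\begin{question}[\cite{BN}, cf.\ \cite{KLM}]\label{q:main}
  Which non-negative real algebraic numbers are volumes?
\end{question}

We will use the following properties freely, see \cite[2.2.C and
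11.4.A]{Lazarsfeld}. The $\limsup$ is a limit, and it does not change
if $mD$ is replaced by $mD+D'$ with a fixed divisor $D'$. The volume
is invariant under birational pull-back. It extends to a continuous
function on $N^1(X)_{\bR}$, homogeneous of degree $n$, and
$\vol(D)=D^n$ if $D$ is nef. By the K\"unneth formula, on a product of
varieties of dimensions $n_1,n_2$ one has
\begin{equation}\label{eq:product}
  \vol(D_1\boxtimes D_2)=\binom{n_1+n_2}{n_1}\vol(D_1)\vol(D_2).
\end{equation}

\begin{theorem}[\cite{Fujita}; \cite{Lazarsfeld}, Thm.~11.4.4]
  \label{thm:Fujita}
  Let $0\le\rho<\vol(D)$. Then there are a birational morphism
  $\mu:X'\to X$ from a smooth projective variety and a decomposition
  $\mu^*D=A+F$ into an ample and an effective $\bQ$-divisor with
  $A^n>\rho$.
\end{theorem}

\begin{definition}[\cite{KZ}]
  A \emph{real period} is the value of an absolutely convergent
  integral of a rational function with rational coefficients over a
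  domain in $\bR^n$ given by polynomial inequalities with rational
  coefficients.
\end{definition}

Real periods form a $\bQ$-algebra which contains all real algebraic
numbers. The next result reduces their study to bounded sets; a
closely related statement was proved earlier by Yoshinaga
\cite{Yoshinaga}.

\begin{theorem}[\cite{ViuSos}]\label{thm:ViuSos}
  Every non-zero real period is, up to sign, the Lebesgue measure of a
  compact semialgebraic set defined over the field of real algebraic
  numbers.
\end{theorem}

Each real algebraic number is definable over $\bQ$. Hence, by
quantifier elimination, such a set can be described by sign conditions
on finitely many polynomials with rational coefficients.

Finally, we need Bernstein's functional equation, together with
Kashiwara's theorem on the roots of the $b$-function. The equation was
applied to periods, for a different purpose, in \cite{BB}.

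\begin{theorem}[\cite{Bernstein,Kashiwara}]\label{thm:Bernstein}
  For every non-zero $p\in\bQ[x_1,\dots,x_n]$ there are a monic
  polynomial $\beta(s)$ whose roots are negative rational numbers and
  a differential operator $P(s)$ in $x$ with coefficients in
  $\bQ[s,x]$ such that
  $$ \beta(s)\,p^s=P(s)\,p^{s+1}. $$
\end{theorem}

The theorem is usually stated over $\bC$. Once $\beta\in\bQ[s]$ is
fixed, the identity is a system of linear equations over $\bQ$ for the
coefficients of $P$, so it has a rational solution.

\section{A normal form for periods}

\subsection{Truncated powers}

Our first step replaces the characteristic function of a semialgebraic
set by functions which are as smooth as we wish. It is important that
the polynomials $p_j$ below do not depend on $K$.

\begin{proposition}\label{prop:powers}
  Let $\gamma$ be a real period. There are finitely many polynomials
  $p_j$ such that, for every integer $K\ge1$, the number $\gamma$ is a
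  finite sum of integrals
  $$ \int_B w\,(p_j)_+^K\,dx $$
  with $B$ a box and $w$ a polynomial.
\end{proposition}
\begin{proof}
  By Theorem~\ref{thm:ViuSos} we may assume that $\gamma$ is the
  measure of a compact set $\Omega\subset[-R,R]^n$, $R\in\bQ$,
  described by sign conditions on non-zero polynomials
  $f_1,\dots,f_t$. Away from the zeros of the $f_i$, the function
  $\one_\Omega$ depends only on the signs $\sgn f_i=\pm1$. Therefore
  it is a $\bQ$-linear combination of the functions
  $\sgn\prod_{i\in I}f_i$, $I\subset\{1,\dots,t\}$. Since
  $\sgn f=\one_{\{f>0\}}-\one_{\{-f>0\}}$, we get
  $\one_\Omega=\sum c_j\one_{\{p_j>0\}}$ almost everywhere, with
  $c_j\in\bQ$ and $p_j\ne0$. Thus
  \begin{equation}\label{eq:signs}
    \gamma=\sum_j c_j\int_{\{p_j>0\}}\phi\,dx
  \end{equation}
  for every compactly supported continuous function $\phi$ equal to
  $1$ on $[-R,R]^n$.

  Fix $K$ and $p=p_j$. Iterating Theorem~\ref{thm:Bernstein} gives
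  $$
  \beta_K(s)\,p^s=Q(s)\,p^{s+K},\qquad
  \beta_K(s)=\beta(s)\beta(s+1)\cdots\beta(s+K-1),
  $$
  where $Q(s)$ has coefficients in $\bQ[s,x]$ and
  $\beta_K(0)\in\bQ\setminus\{0\}$. Let $r$ be the order of $Q(s)$.
  For $\operatorname{Re}s>r$ the function $p_+^{s+K}$ is of class
  $C^r$, and its derivatives of order $\le r$ vanish where $p\le0$.
  So $\beta_K(s)\,p_+^s=Q(s)\,p_+^{s+K}$ on all of $\bR^n$. If $\phi$
  is of class $C^r$, integration by parts yields
  $$
  \beta_K(s)\int p_+^s\,\phi\,dx=\int p_+^{s+K}\,Q(s)^*\phi\,dx,
  $$
  where $Q(s)^*$ is the formal transpose. Both sides are holomorphic
  for $\operatorname{Re}s>0$, so the equality holds there. Letting $s$
  decrease to $0$, we obtain by dominated convergence
  \begin{equation}\label{eq:parts}
    \int_{\{p>0\}}\phi\,dx=
    \frac1{\beta_K(0)}\int p_+^{K}\,Q(0)^*\phi\,dx.
  \end{equation}

  Now take $\phi=\prod_i\chi(x_i)$. Here $\chi$ equals $1$ on
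  $[-R,R]$, vanishes outside $[-R-1,R+1]$, and on each of the two
  remaining intervals is a polynomial, chosen by Hermite interpolation
  so that $\chi\in C^r$ for all the orders $r$ that occur. The support
  of $\phi$ is a union of $3^n$ boxes, on each of which $Q(0)^*\phi$
  is a polynomial. It remains to substitute \eqref{eq:parts} into
  \eqref{eq:signs}.
\end{proof}

\subsection{Parabolic boxes}

\begin{definition}
  A \emph{parabolic box} consists of a box
  $B=\prod_{i=1}^N[a_i,b_i]$, a subset $J\subset\{1,\dots,N\}$ and
  affine functions $\lambda_j(z_1,\dots,z_{j-1})$, $j\in J$, such that
  $a_j=0$ and $\lambda_j^2<b_j$ on $B$ for all $j\in J$. Its
  \emph{density} is the function
  $$ \theta(z)=\prod_{j\in J}\,(z_j-\lambda_j^2)_+ . $$
\end{definition}

We denote a parabolic box simply by $(B,\theta)$. An ordinary box is
the case $J=\emptyset$, $\theta=1$, and a product of parabolic boxes
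is a parabolic box. The density is not identically zero, since it is
positive at the vertex $(b_1,\dots,b_N)$.

\begin{lemma}\label{lem:rational}
  For every polynomial $w$, the integral $\int_B w\,\theta\,dz$ is
  rational.
\end{lemma}
\begin{proof}
  Integrate first in $z_N$. If $N\in J$, then
  $$
  \int_0^{b_N}w\,(z_N-\lambda_N^2)_+\,dz_N=
  \int_{\lambda_N^2}^{b_N}w\,(z_N-\lambda_N^2)\,dz_N
  $$
  is a polynomial in $z_1,\dots,z_{N-1}$. If $N\notin J$, so is
  $\int_{a_N}^{b_N}w\,dz_N$. The other factors of $\theta$ do not
  involve $z_N$, and we conclude by induction.
\end{proof}

Irrational numbers appear when a parabolic box is cut by a hyperplane.

\begin{definition}
  A \emph{basic integral} is a number of the form
  $\int_B w\,\ell_+^2\,\theta\,dz$, where $(B,\theta)$ is a parabolic
  box, $w$ is a polynomial and $\ell$ is an affine function.
\end{definition}

\subsection{Removing the squarings}

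We say that a polynomial $p(z)$ has \emph{length $\le k$} if there are
affine functions
$$
\lambda_1(z),\ \lambda_2(z,y_1),\ \dots,\
\lambda_k(z,y_1,\dots,y_{k-1}),\ \ell(z,y_1,\dots,y_k)
$$
such that $p$ is obtained from $\ell$ by the successive substitutions
$y_k=\lambda_k^2,\dots,y_1=\lambda_1^2$. Every polynomial has finite
length, because a multiplication can be performed with two squarings:
$4uv=(u+v)^2-(u-v)^2$.

\begin{proposition}\label{prop:squarings}
  Let $(B,\theta)$ be a parabolic box of dimension $N$, let $w$ and
  $p$ be polynomials with $p$ of length $\le k$, and let $K\ge2k+2$.
  Then $\int_B w\,p_+^K\,\theta\,dz$ is a finite sum of basic
  integrals. The number of these integrals, the dimensions of their
  boxes and the degrees of their polynomials are bounded in terms of
  $N$, $k$, $K$ and $\deg w$.
\end{proposition}
\begin{proof}
  We use induction on $k$. If $k=0$, then $p$ is affine and
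  $w\,p_+^K=(w\,p^{K-2})\,p_+^2$.

  Let $k\ge1$. Omitting the substitution $y_1=\lambda_1^2$, we can
  write $p(z)=\tilde p(z,\lambda(z)^2)$, where $\lambda=\lambda_1$ and
  $\tilde p(z,y)$ has length $\le k-1$. Choose a rational number $b$
  with $\lambda^2<b$ on $B$, and put $G(z,y)=\tilde p(z,y)_+^K$. Since
  $K\ge4$, the function $G$ is of class $C^2$, and each of $G$, $G_y$,
  $G_{yy}$ is a polynomial times $\tilde p_+^{K-2}$. Taylor's formula
  gives
  \begin{equation}\label{eq:Taylor}
    p_+^K=G(z,\lambda^2)=G(z,b)-(b-\lambda^2)\,G_y(z,b)
    +\int_0^b(y-\lambda^2)_+\,G_{yy}(z,y)\,dy .
  \end{equation}
  Multiply by $w\,\theta$ and integrate over $B$. The first two terms
  together give an integral over $(B,\theta)$ of a polynomial times
  $\tilde p(z,b)_+^{K-2}$. The third gives an integral of a polynomial
  times $\tilde p(z,y)_+^{K-2}$ over the parabolic box $B\times[0,b]$
  with density $\theta\cdot(y-\lambda^2)_+$. Both $\tilde p(z,b)$ and
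  $\tilde p(z,y)$ have length $\le k-1$, and $K-2\ge2(k-1)+2$. So the
  induction hypothesis applies to both integrals. The bounds follow by
  the same induction, as $\deg\tilde p\le2^{k-1}$.
\end{proof}

\subsection{Adjusting the signs}

By a \emph{monomial measure} we mean a probability measure on a
parabolic box of the form
\begin{equation}\label{eq:measure}
  d\nu=c\,\prod_{i=1}^N(z_i-a_i)^{d_i}\,\theta\,dz,
\end{equation}
with non-negative integers $d_i$. By Lemma~\ref{lem:rational} the
constant $c$ is rational, and so is the integral of any polynomial
with respect to $\nu$.

\begin{proposition}\label{prop:normal}
  Suppose that $\gamma$ is a rational number plus a finite sum of
  basic integrals. Then there are a monomial measure $\nu$, affine
  functions $\ell_1,\dots,\ell_s$ and $r\in\bQ$ such that
  \begin{equation}\label{eq:normal}
    \gamma=r-\sum_{i=1}^s\int(\ell_i)_+^2\,d\nu .
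  \end{equation}
  Every real period can be written in this form.
\end{proposition}
\begin{proof}
  Expand the polynomial in each basic integral into monomials in the
  $z_i-a_i$. This writes $\gamma$ as a rational number plus a sum of
  terms $c_l\int(\ell_l)_+^2\,d\nu_l$, with $c_l\in\bQ\setminus\{0\}$
  and monomial measures $\nu_l$. We have
  $$
  \ell_+^2=\ell^2-(-\ell)_+^2
  \qquad\text{and}\qquad \int\ell^2\,d\nu_l\in\bQ .
  $$
  So, after changing the rational summand and the signs of some
  $\ell_l$, we may assume that all $c_l$ are negative. If $c_l=-u/v$
  with positive integers $u,v$, then $c_l(\ell_l)_+^2$ is the sum of
  $uv$ copies of $-(\ell_l/v)_+^2$. Let $\nu=\prod_l\nu_l$, a monomial
  measure on the product of the boxes, and regard $\ell_l$ as a
  function on this product. Since all the factors are probability
  measures, we obtain \eqref{eq:normal}.

  If $\gamma$ is a real period, apply Proposition~\ref{prop:powers}
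  with $K=2k+2$, where $k$ bounds the lengths of the $p_j$. By
  Proposition~\ref{prop:squarings}, $\gamma$ is a finite sum of basic
  integrals.
\end{proof}

\section{Line bundles with prescribed volume}

We begin with a version of Cutkosky's construction. For split
projective bundles the formula is well known, see
\cite[2.3.B]{Lazarsfeld} and \cite{KLM}. We include a proof in the
form that we need.

\begin{lemma}\label{lem:bundle}
  Let $Y$ be a smooth projective variety of dimension $n$, let
  $B\subset\bR^N$ be a box, and let $D(z)=D_0+\sum z_iD_i$ with
  $\bQ$-divisors $D_i$ on $Y$. Then there is a divisor $L$ on a smooth
  projective variety $X$ of dimension $n+N$ such that
  $$ \vol(L)=c\int_B\vol(D(z))\,dz $$
  with $c\in\bQ_{>0}$. If $B=[0,1]^N$ and the $D_i$ are integral, one
  can take $c=(n+N)!/n!$.
\end{lemma}
\begin{proof}
  An affine change of variables and a rescaling of $D(z)$ reduce the
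  first statement to the second. Let $X$ be the fiber product over $Y$
  of the bundles $\bP(\cO\oplus\cO(D_i))$, $1\le i\le N$. Let $L$ be
  the sum of the pull-backs of $D_0$ and of the $N$ tautological
  classes. Then
  $$
  h^0(X,mL)=\sum_{k\in\{0,\dots,m\}^N}h^0\bigl(Y,mD(k/m)\bigr).
  $$
  Choose a divisor $H$ such that $H$ and all $H\pm D_i$ are linearly
  equivalent to effective divisors. Fix $q\ge1$, and let $m$ run
  through the multiples of $q$. If $k/m$ lies in the cube
  $j/q+[0,1/q)^N$, $j\in\{0,\dots,q-1\}^N$, then
  $mD(k/m)=mD(j/q)+\sum e_iD_i$ with integers $0\le e_i<m/q$. Each
  $(m/q)H\pm e_iD_i$ is equivalent to an effective divisor. Hence
  $h^0(mD(k/m))$ lies between the two numbers
  $h^0\bigl(m(D(j/q)\mp NH/q)\bigr)$.

  Each cube contains $(m/q)^N$ points $k/m$, and the terms with some
  $k_i=m$ contribute only $O(m^{n+N-1})$. Thus $\vol(L)\,n!/(n+N)!$
  lies between the two sums
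  $$ q^{-N}\sum_j\vol\bigl(D(j/q)\mp NH/q\bigr). $$
  By continuity of the volume, both tend to $\int_B\vol(D(z))\,dz$ as
  $q\to\infty$.
\end{proof}

\begin{lemma}\label{lem:scale}
  Let $D$ be a $\bQ$-divisor on a smooth projective variety of
  dimension $n$, and let $\rho\in\bQ_{>0}$. Then $\rho\vol(D)$ is the
  volume of an integral divisor on a smooth projective variety of
  dimension $n+2$.
\end{lemma}
\begin{proof}
  By homogeneity we may assume that $D$ is integral. For positive
  integers $u,v$, apply Lemma~\ref{lem:bundle} to $Y=\bP^1$, $B=[0,1]$
  and a family of divisors of degree $u-uvz$. This gives a divisor on
  a surface with volume $2\int_0^1(u-uvz)_+\,dz=u/v$. Choose
  $u/v=\rho/\binom{n+2}2$ and use \eqref{eq:product}.
\end{proof}

The next lemma allows us to subtract rational numbers. It uses the
standard observation that the points of a complete intersection have
the largest possible multi-point Seshadri constant.

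\begin{lemma}\label{lem:subtract}
  Let $L$ be a divisor on a smooth projective variety $X$ of dimension
  $n\ge2$, and let $\rho$ be a rational number with
  $0\le\rho<\vol(L)$. Then some smooth projective variety birational
  to $X$ carries a $\bQ$-divisor of volume $\vol(L)-\rho$.
\end{lemma}
\begin{proof}
  By Theorem~\ref{thm:Fujita} we may replace $X$ by a birational model
  on which $L=A+F$, with $A$ ample, $F$ effective and $A^n>\rho$.
  Choose $q\ge1$ such that $qF$ is integral, $A'=qA$ is very ample,
  and $k=q^n\rho$ is an integer. Put $M=qL$. By Bertini's theorem, $n$
  general members of $|A'|$ meet transversally in a set $Z$ of
  $q^nA^n>k$ points, disjoint from the support of $F$.

  Let $\sigma:\widetilde X\to X$ be the blow-up of $Z$, with
  exceptional divisor $E$. The ideal $I_Z$ is generated by sections of
  $A'$, so $\sigma^*A'-E$ is nef. Fix an integer $t\ge0$ such that
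  $(t-n+1)A'-K_X$ is ample. For all $m\ge0$ the divisor
  \begin{multline*}
    (m+t)\sigma^*A'-mE-K_{\widetilde X}\\
    =(m+n-1)(\sigma^*A'-E)+\sigma^*\bigl((t-n+1)A'-K_X\bigr)
  \end{multline*}
  is nef and big. The Kawamata--Viehweg theorem and the Leray spectral
  sequence give $H^1\bigl(X,I_Z^m\otimes\cO((m+t)A')\bigr)=0$. In
  other words, the sections of $(m+t)A'$ surject onto $\cO_X/I_Z^m$.
  Since $qF$ is effective and disjoint from $Z$, so do the sections of
  $(m+t)M$.

  Now let $\tau:X'\to X$ be the blow-up of any $k$ points of $Z$, with
  exceptional divisor $E'$, and let $M'=\tau^*M-E'$. By the
  surjectivity just proved,
  $$
  h^0(X',mM'+t\tau^*M)=h^0\bigl(X,(m+t)M\bigr)-k\binom{m+n-1}{n}.
  $$
  Hence $\vol(M')=\vol(M)-k=q^n(\vol(L)-\rho)$, and $M'/q$ is the
  required $\bQ$-divisor.
\end{proof}

The two kinds of truncation in \eqref{eq:normal} come from two
surfaces.

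\begin{lemma}\label{lem:surfaces}
  \begin{enumerate}
  \item Let $C$ be an elliptic curve. On $C\times C$ there are
    divisors $f_1,f_2,e$ such that, for all $y,\lambda\in\bR$,
    $$ \vol(f_1+yf_2+\lambda e)=2\,(y-\lambda^2)_+ . $$
  \item Let $S$ be the blow-up of $\bP^2$ at $s$ distinct points, with
    exceptional curves $E_i$, and let $H$ be the pull-back of a line.
    If $h,m_i\in\bR$ and $h\ge\sum(m_i)_+$, then
    $$ \vol\Bigl(hH-\sum m_iE_i\Bigr)=h^2-\sum(m_i)_+^2 . $$
  \end{enumerate}
\end{lemma}
\begin{proof}
  By continuity we may assume that all coefficients are rational.

  (1) Let $f_1,f_2$ be fibers of the two projections, let $\Delta$ be
  the diagonal, and put $e=f_1+f_2-\Delta$. Then $f_i^2=e\cdot f_i=0$,
  $f_1\cdot f_2=1$ and $e^2=-2$. So $D=f_1+yf_2+\lambda e$ satisfies
  $D^2=2(y-\lambda^2)$ and $D\cdot(f_1+f_2)=1+y$. On an abelian
  surface a divisor is big if and only if it is ample, and this
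  happens if and only if its square and its degree on the ample class
  $f_1+f_2$ are positive \cite[1.5.B]{Lazarsfeld}. For $D$ this means
  $y>\lambda^2$, and then $\vol(D)=D^2$.

  (2) Replacing a negative $m_i$ by $0$ does not change the spaces of
  sections. If all $m_i\ge0$, the divisor equals
  $\sum m_i(H-E_i)+(h-\sum m_i)H$ and is nef, so its volume is its
  square.
\end{proof}

\begin{proposition}\label{prop:realize}
  Let $\gamma>0$ be of the form \eqref{eq:normal}, with $\nu$ as in
  \eqref{eq:measure}, and let $d=\sum d_i$. Then $\gamma$ is the
  volume of a line bundle on a smooth projective variety of dimension
  $N+d+2|J|+4$.
\end{proposition}
\begin{proof}
  Choose a positive integer $h$ such that $h^2\ge r$ and
  $h\ge\sum(\ell_i)_+$ on $B$. Let
  $$ Y=(\bP^1)^{d}\times(C\times C)^{J}\times S, $$
  with $C$ and $S$ as in Lemma~\ref{lem:surfaces}. For $z\in B$, let
  $D(z)$ be the exterior product of the following divisors:
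  \begin{enumerate}
  \item $(z_i-a_i)\cdot(\text{point})$ on $d_i$ of the factors
    $\bP^1$, for each $i$;
  \item $f_1+z_jf_2+\lambda_j(z)\,e$ on the factor $C\times C$ indexed
    by $j\in J$;
  \item $hH-\sum\ell_i(z)E_i$ on $S$.
  \end{enumerate}
  The divisor $D(z)$ is an affine function of $z$ with rational
  coefficients. By \eqref{eq:product} and Lemma~\ref{lem:surfaces},
  $\vol(D(z))$ is a fixed positive rational multiple of
  $$
  \prod_i(z_i-a_i)^{d_i}\cdot\theta(z)\cdot
  \Bigl(h^2-\sum_i\ell_i(z)_+^2\Bigr).
  $$
  Lemma~\ref{lem:bundle} now gives a divisor $L$ on a variety of
  dimension $N+d+2|J|+2$ and a number $\kappa\in\bQ_{>0}$ with
  $$
  \vol(L)=\kappa\int\Bigl(h^2-\sum_i(\ell_i)_+^2\Bigr)d\nu
  =\kappa\gamma+\kappa(h^2-r).
  $$
  The number $\kappa(h^2-r)$ is rational and non-negative, and it is
  smaller than $\vol(L)$ because $\gamma>0$. By
  Lemma~\ref{lem:subtract} there is a $\bQ$-divisor of volume
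  $\kappa\gamma$ on a variety of the same dimension. Apply
  Lemma~\ref{lem:scale} with $\rho=1/\kappa$.
\end{proof}

Zero is the volume of the trivial bundle on a curve. Combining
Propositions \ref{prop:normal} and \ref{prop:realize}, we therefore
arrive at our main result.

\begin{theorem}\label{thm:main}
  Every non-negative real period is the volume of a line bundle on a
  smooth complex projective variety.
\end{theorem}

\begin{remark}
  The variety can be chosen with ample canonical class. Indeed,
  realize $\gamma/2$ on $X$, and pull back to a double cover branched
  along a smooth member of $|2A|$ with $A$ sufficiently ample. The
  direct image of the structure sheaf is $\cO\oplus\cO(-A)$, so the
  volume doubles.
\end{remark}

\section{Examples: algebraic volumes}

Theorem~\ref{thm:main} answers Question~\ref{q:main}. For algebraic
numbers one can do without Theorems \ref{thm:ViuSos} and
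\ref{thm:Bernstein}, and this gives a more uniform statement.

\begin{theorem}\label{thm:algebraic}
  For every $\delta\ge1$ there is an integer $n(\delta)$ such that
  every positive real algebraic number of degree $\delta$ is the
  volume of a line bundle on a smooth projective variety of dimension
  at most $n(\delta)$.
\end{theorem}
\begin{proof}
  Let $\alpha$ be such a number. Choose its minimal polynomial $p$ up
  to sign, and rational numbers $a<\alpha<b$, so that $p<0$ on
  $[a,\alpha)$ and $p>0$ on $(\alpha,b]$. By Horner's rule $p$ has
  length $\le2\delta$. Put $K=4\delta+2$.

  There is a unique $W\in\bC[x]$ of degree less than $\delta(K+1)$
  such that
  $$ W(\xi)=\xi,\qquad W'(\xi)=\dots=W^{(K)}(\xi)=0 $$
  for each of the $\delta$ complex roots $\xi$ of $p$. These
  conditions are invariant under all automorphisms of $\bC$, so
  $W\in\bQ[x]$. Moreover $W'=w\,p^K$ with $w\in\bQ[x]$. Thus
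  $$
  \alpha=W(b)-\int_\alpha^bW'\,dx=W(b)-\int_a^b w\,p_+^K\,dx .
  $$
  By Proposition~\ref{prop:squarings} the last integral is a sum of
  basic integrals whose number, dimensions and degrees are bounded in
  terms of $\delta$. The proof of Proposition~\ref{prop:normal} then
  gives a normal form for $\alpha$ in which $N$ and $d$ are bounded in
  terms of $\delta$. The number $s$ need not be bounded, but it does
  not affect the dimension in Proposition~\ref{prop:realize}.
\end{proof}

\begin{example}
  Let $\alpha=\sqrt[3]2$, which lies in no totally real field.
  Consider the parabolic box
  $$
  B=[0,2]\times[0,5]\times[0,26],\qquad \theta=(y-x^2)_+(z-y^2)_+ ,
  $$
  and the basic integral
  $$ I=\int_B(11y^2-2x)\,(2x-z)_+^2\,\theta\,dx\,dy\,dz . $$
  Integration of $(2x-z)_+^2(z-y^2)_+$ in $z$ gives
  $(2x-y^2)_+^4/12$. The function $G=(2x-y^2)_+^6$ vanishes near
  $y=5$, and $G_{yy}=12\,(11y^2-2x)(2x-y^2)_+^4$. So Taylor's formula
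  \eqref{eq:Taylor} and the substitution $x=\alpha t$ give
  $$
  I=\frac1{144}\int_0^2(2x-x^4)_+^6\,dx
  =\frac{16}{9}\,\alpha\int_0^1t^6(1-t^3)^6\,dt .
  $$
  Thus $\alpha$ is a rational multiple of $I$. The polynomial
  $11y^2-2x$ has two monomials, so the normal form lives on $B\times B$,
  with $N=6$, $d=3$ and $|J|=4$. By Proposition~\ref{prop:realize},
  $\sqrt[3]2$ is the volume of a line bundle on a smooth projective
  variety of dimension $21$.
\end{example}

We have made no attempt to minimize dimensions, and we do not know
whether $n(\delta)$ can be taken independent of $\delta$. Nor do we
claim that every volume is a period. The numbers \eqref{eq:normal} are
periods, so Theorem~\ref{thm:main} describes exactly the range of our
construction.

\end{document}
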